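# A short proof of strong rigidity for Kähler–Weyl manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kokarev's extension of Siu's strong rigidity theorem, including a proof of the Kähler case. Characteristic numbers show that the domain is Kähler, so ordinary harmonic maps suffice. Siu's curvature analysis and the Carlson–Toledo theorem on abelian subspaces are replaced by a few lines of linear algebra.

## 1. Introduction

All manifolds are connected and of positive dimension. A *Kähler–Weyl manifold* is a complex manifold $(M,J)$ with a conformal class $c$ of Hermitian metrics and a torsion-free connection $\nabla^W$ preserving $J$ and $c$. Each $g\in c$ has a *Lee form* $\theta$, defined by $\nabla^Wg=\theta\otimes g$. If $\nabla$ is the Levi-Civita connection of $g$, then
$$
\nabla^W_vw=\nabla_vw-\tfrac12\theta(v)w-\tfrac12\theta(w)v+\tfrac12g(v,w)\theta^\sharp. \tag{1}
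$$
The metric $g$ is *pluricanonical* if $(\nabla\theta)^{1,1}=0$, that is, if $\nabla\theta(Jv,Jw)=-\nabla\theta(v,w)$.

Let $N=\Gamma\backslash X$ be a locally symmetric space with universal cover $X$, and let $G$ be the identity component of the isometry group of $X$. A complex structure on $N$ is *invariant* if its lift to $X$ is $G$-invariant.

**Theorem** (Kokarev [K, Theorem 5.1]). *Let $M$ be a compact Kähler–Weyl manifold which has complex dimension $2$ or admits a pluricanonical metric. Let $N$ be a compact locally Hermitian symmetric space of non-compact type whose universal cover has no hyperbolic plane as a factor. Then every homotopy equivalence $u:M\to N$ is homotopic to a biholomorphism, for some invariant complex structure on $N$.*

### Previous proofs

The Kähler case is due to Siu [S1, S2], who combined a Bochner formula for harmonic maps with an analysis of the curvature of the classical and exceptional domains. The now standard proof (see [ABCKT, Chapter 6] and [Lo]) uses Sampson's form of the Bochner formula [Sa]. It then applies the Carlson–Toledo theorem [CT], which bounds the dimension of abelian subspaces of $\mathfrak p^{\mathbb C}$ and determines the extremal ones.

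Kokarev proves an existence theorem, a Bochner formula and a unique continuation theorem for Weyl harmonic maps, and then applies [CT].

The shortest route in the literature, as far as I know, comes from A. and S. Moroianu [MM, Section 5]. Following an announcement of Ornea and Verbitsky [OV], they prove by a maximum principle for $|\nabla\theta|^2$ that a compact pluricanonical locally conformally Kähler manifold has parallel Lee form. If that form is non-zero, then $b_1$ is odd, by a theorem of Kashiwada–Sato and Vaisman [V]. Also, a surface with even $b_1$ is Kähler [B, La]. So $M$ is Kähler in both cases, and one concludes by the Siu–Sampson–Carlson–Toledo argument.

### What is new

The theorem is known. The proof below shortens both halves of that route.

1. **The Kähler case needs no theory of abelian subspaces.** The main new point is the proof of Lemma 2, the only case of [CT] that rigidity requires. It rests on the remark that a linear map preserving two bilinear forms commutes with their ratio. It uses no classification, roots or Jordan decomposition, and it covers reducible spaces at the same time.
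2. **The reduction to the Kähler case uses characteristic numbers in place of $b_1$.** In the pluricanonical case we keep only the preliminary observation of [OV, MM] that $|\theta|$ is constant, and we reprove it. The theorems on parallel Lee forms and odd $b_1$ are not needed. For surfaces, a classical Chern number argument (compare [Y]) replaces the theorem that even $b_1$ implies Kähler.

The harmonic map strategy is Siu's. Lemma 3 is the Siu–Sampson vanishing theorem, which we prove by a real version of the Chern–Weil argument familiar from Higgs bundles [Si, §1].

### Results quoted

Besides textbook differential and complex geometry, we use four classical results. Here $\chi$ is the Euler characteristic and $\sigma$ is the signature. Recall that $c_1^2=2\chi+3\sigma$ for a compact complex surface.

**(A)** (Eells–Sampson [ES].) A map from a compact Riemannian manifold to a compact manifold of non-positive sectional curvature is homotopic to a smooth harmonic map.

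**(B)** (Analytic regularity [Mo].) Smooth solutions of real-analytic elliptic systems are real-analytic. In particular, this holds for harmonic maps between real-analytic Riemannian manifolds.

**(C)** (Hirzebruch proportionality [Hi].) The Chern numbers of a smooth compact quotient of an $n$-dimensional bounded symmetric domain are those of the compact dual, multiplied by one non-zero constant of sign $(-1)^n$. Consequently $\chi(N)\ne0$, and $\chi(N)=3|\sigma(N)|>0$ if $X$ is the ball in $\mathbb C^2$. These consequences can be checked on a finite cover, so $\Gamma$ need not act holomorphically.

**(D)** (Kodaira; see [BHPV, IV.6].) A compact complex surface with $c_1^2>0$ is projective.

Since $M$ and $N$ are homotopy equivalent closed manifolds, they have the same real dimension $2n$, the manifold $N$ is orientable, and $u$ has degree $\pm1$. The hypothesis on $X$ gives $n\ge2$.

## 2. The domain is Kähler

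**Lemma 1.** *Under the hypotheses of the Theorem, $(M,J)$ admits a Kähler metric.*

*Proof.* If $n=2$, then $X$ is the ball. By (C),
$$
c_1^2(M)=2\chi(M)+3\sigma(M)\ge 2\chi(N)-3|\sigma(N)|=\chi(N)>0,
$$
so $M$ is projective by (D).

Let $n\ge3$, let $g$ be pluricanonical, and put $\omega=g(J\cdot,\cdot)$ and $\eta=\theta\circ J$. From $\nabla^W\omega=\theta\otimes\omega$ we get $d\omega=\theta\wedge\omega$, and hence $d\theta\wedge\omega=0$. Multiplication by $\omega$ is injective on forms of degree at most $2$, so $d\theta=0$. Thus $\nabla\theta$ is symmetric. By the pluricanonical condition, $\nabla\theta(v,Jw)$ is also symmetric in $v$ and $w$.

By (1) and $\nabla^WJ=0$,
$$
(\nabla^W_v\eta)(w)=\nabla\theta(v,Jw)+\theta(v)\eta(w)+\tfrac12|\theta|^2\omega(v,w).
$$
Antisymmetrizing gives $d\eta=\theta\wedge\eta+|\theta|^2\omega$. Applying $d$ gives
$$
0=-\theta\wedge d\eta+d|\theta|^2\wedge\omega+|\theta|^2\,\theta\wedge\omega=d|\theta|^2\wedge\omega .
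$$
So $|\theta|$ is constant. But $\theta$ has a zero, because $\chi(M)=\chi(N)\neq0$. Hence $\theta=0$ and $g$ is Kähler. ∎

## 3. A lemma in linear algebra

We recall the basic structure of $X$ [He, Chapters V and VIII]. Each point $p\in X$ gives a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ of the Lie algebra of $G$, with $\mathfrak p=T_pX$ and $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. The summands are orthogonal for the Killing form $B$, which is negative definite on $\mathfrak k$ and positive definite on $\mathfrak p$. We give $X$ and $N$ the metric defined by $B$. It has non-positive sectional curvature.

We regard elements of $\mathfrak k$ as skew-symmetric operators on $\mathfrak p$. The irreducible factors of $X$ give a splitting $\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_r$ into irreducible real $\mathfrak k$-modules. The complex structure $J_i$ of the $i$-th factor, extended by zero on the others, is a central element of $\mathfrak k$. The $2^r$ operators $\pm J_1\pm\dots\pm J_r$ define invariant, parallel complex structures on $X$. The absence of hyperbolic plane factors means that $\dim_{\mathbb R}\mathfrak p_i>2$ for all $i$.

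**Lemma 2.** *Let $I:\mathfrak p\to\mathfrak p$ be linear, with $I^2=-1$ and $[Iv,Iw]=[v,w]$ for all $v,w\in\mathfrak p$. Then $I=\pm J_1\pm\dots\pm J_r$.*

*Proof.* For $Z\in\mathfrak k$ we have $B(Zv,w)=B(Z,[v,w])$. The hypothesis therefore gives $I^tZI=Z$, where $I^t$ is the transpose of $I$. This applies in particular to $J_0=J_1+\dots+J_r$, so
$$
J_0^{-1}Z=(I^tJ_0I)^{-1}(I^tZI)=I^{-1}(J_0^{-1}Z)I .
$$
Since $J_0^{-1}=-J_0$, we conclude that
$$
I\text{ commutes with }J_0Z\text{ for every }Z\in\mathfrak k. \tag{2}
$$
As $-J_0J_i$ is the projection onto $\mathfrak p_i$, the map $I$ preserves each $\mathfrak p_i$. Fix $i$ and restrict all operators to $\mathfrak p_i$.

Commuting skew-symmetric operators have a common invariant subspace of dimension $1$ or $2$. Since $\mathfrak p_i$ is irreducible of dimension greater than $2$, some commutator $W=[Z,Z']$ of elements of $\mathfrak k$ is non-zero on $\mathfrak p_i$. By (2), $I$ commutes both with $J_0W$ and with $W=-[J_0Z,J_0Z']$. Hence
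$$
(I-J_0)(I+J_0)W=(IJ_0-J_0I)W=0 .
$$
So for some sign $\varepsilon$, the subspace $E=\{v\in\mathfrak p_i: Iv=\varepsilon J_0v\}$ is non-zero.

The operator $J_0$ preserves $E$, because $I(J_0v)=\varepsilon I^2v=\varepsilon J_0(J_0v)$ for $v\in E$. Each $J_0Z$ preserves $E$, because it commutes with $I$ and $J_0$. Therefore $\mathfrak k$ preserves $E$, and $E=\mathfrak p_i$ by irreducibility. ∎

## 4. Harmonic maps from Kähler manifolds

For a smooth map $u:M\to N$, write $D$ for the pulled-back Levi-Civita connection on $u^*TN$ and for its exterior covariant derivative.

**Lemma 3** (Siu, Sampson). *Let $(M,J,\omega)$ be a compact Kähler manifold of dimension $n\ge2$, and let $u:M\to N$ be harmonic. Then*
$$
D(du\circ J)=0\qquad\text{and}\qquad[du(Jv),du(Jw)]=[du(v),du(w)]
$$
*for all tangent vectors $v,w$ at any point of $M$.*

*Proof.* Put $\alpha=du$ and $\beta=du\circ J$. We must show that the $2$-forms
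$$
P=D\beta,\qquad Q(v,w)=[\beta v,\beta w]-[\alpha v,\alpha w]
$$
vanish.

Let $V$ be the pull-back to $M$ of the flat bundle $\Gamma\backslash(X\times\mathfrak g)$. The Cartan decompositions split it as $V=V_{\mathfrak k}\oplus V_{\mathfrak p}$, with $V_{\mathfrak p}=u^*TN$. Splitting the Maurer–Cartan form of $G$ into its $\mathfrak k$- and $\mathfrak p$-parts writes the flat connection as $D+\operatorname{ad}\alpha$. Here $D$ is the canonical connection: it preserves the splitting and the bracket, and it is the Levi-Civita connection on $V_{\mathfrak p}$.

For any $V$-valued $1$-form $\xi$, the curvature of $D+\operatorname{ad}\xi$ is $D^2+\operatorname{ad}(D\xi+[\xi\,\cdot,\xi\,\cdot])$. This vanishes for $\xi=\alpha$. Moreover $D\alpha=0$, because the Hessian $H=\nabla du$ is symmetric. Subtracting, we find that $D+\operatorname{ad}\beta$ has curvature $F=\operatorname{ad}(P+Q)$. Since $V$ admits a flat connection, the Chern–Weil form
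$$
\operatorname{tr}(F\wedge F)=B(P\wedge P)+B(Q\wedge Q)
$$
is exact.

Now $P(v,w)=H(v,Jw)-H(w,Jv)$. So $P$ is of type $(1,1)$, and it is primitive because $\operatorname{tr}H=0$. On the other hand $Q(Jv,Jw)=-Q(v,w)$, so $Q$ is of type $(2,0)+(0,2)$. For a real $2$-form $\varphi$, the pointwise Hodge–Riemann relations say that
$$
\varphi\wedge\varphi\wedge\frac{\omega^{n-2}}{(n-2)!}=
\begin{cases}
-|\varphi|^2\,\mathrm{vol}&\text{if $\varphi$ is primitive of type $(1,1)$,}\\
+|\varphi|^2\,\mathrm{vol}&\text{if $\varphi$ is of type $(2,0)+(0,2)$.}
\end{cases}
$$
The form $P$ takes values in $V_{\mathfrak p}$, where $B$ is positive definite, and $Q$ takes values in $V_{\mathfrak k}$, where $B$ is negative definite. Stokes' theorem therefore gives
$$
0=\int_M\operatorname{tr}(F\wedge F)\wedge\frac{\omega^{n-2}}{(n-2)!}=-\int_M\big(|P|^2+|Q|^2\big)\,\mathrm{vol},
$$
with norms defined by $B$ and $-B$ respectively. Hence $P=0$ and $Q=0$. ∎

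## 5. Proof of the Theorem

By Lemma 1, choose a Kähler form $\omega$ on $M$. By (A), we may assume that $u$ is harmonic. Let $\tilde u:\tilde M\to X$ be a lift to the universal covers.

**The map $u$ is real-analytic.** Take holomorphic coordinates $z_a=x_a+iy_a$ on $M$. Evaluating $D(du\circ J)=0$ on $(\partial_{x_a},\partial_{y_a})$ gives
$$
D_{\partial_{x_a}}\partial_{x_a}u+D_{\partial_{y_a}}\partial_{y_a}u=0 .
$$
Summing over $a$ shows that $u$ is harmonic for the Euclidean metric of the chart, so (B) applies.

**The map $u$ is holomorphic.** Since $\deg u\ne0$, the differential $d\tilde u$ is invertible on a non-empty open set $U\subset\tilde M$. At each point of $U$, the operator $I=d\tilde u\circ J\circ d\tilde u^{-1}$ satisfies the hypotheses of Lemma 2, by Lemma 3. So $U$ is covered by the finitely many closed sets
$$
\{x\in\tilde M:\ d\tilde u_x\circ J=J'\circ d\tilde u_x\},\qquad J'=\pm J_1\pm\dots\pm J_r .
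$$
One of them has an interior point, and by analyticity it is all of $\tilde M$. Thus $\tilde u$ is holomorphic for an invariant complex structure $J'$ on $X$.

This structure descends to $N$. Indeed, let $\gamma\in\Gamma$. Since $u$ is surjective on fundamental groups, $\gamma\circ\tilde u=\tilde u\circ\delta$ for a deck transformation $\delta$ of $\tilde M$. So $\gamma\circ\tilde u$ is holomorphic too, and $\gamma^*J'=J'$ on $\tilde u(U)$. Both tensors are parallel, so they agree everywhere.

**The map $u$ is biholomorphic.** Write $[\omega]=u^*a$ with $a\in H^2(N;\mathbb R)$. If a fibre of $u$ had an irreducible component $Y$ of dimension $k>0$, then
$$
0<\int_Y\omega^k=\langle a^k,u_*[Y]\rangle=0,
$$
which is absurd. So the fibres are finite. A holomorphic map with finite fibres between manifolds of equal dimension is open, so $u$ is open.

Since $u$ is holomorphic of degree $\pm1$, it is surjective and each regular value has exactly one preimage. Suppose two distinct points had the same image. The images of disjoint neighbourhoods of them would meet in a non-empty open set. By Sard's theorem this set would contain a regular value, and that value would have two preimages. Hence $u$ is a holomorphic bijection, and therefore a biholomorphism. ∎
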